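\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rems}[thm]{Remarks}

\def\kk{{\Bbbk}}
\def\bA{{\mathbb A}}
\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fj{{\mathfrak j}}
\def\ft{{\mathfrak t}}
\def\p{\partial}
\def\ds{\delta_{\mathrm s}}
\def\dn{\delta_{\mathrm n}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Triangulation of solvable Lie algebras]
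{A short proof of the triangulation theorem for
solvable Lie algebras of plane derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fh$ be a solvable Lie subalgebra of $\Lie(\Aut(\bA^2))$
generated by locally finite derivations. Zaidenberg proved that $\fh$
is triangulable and weakly locally finite, and that it is locally
finite when there are finitely many generators. We give a short
elementary proof. After adjoining one locally nilpotent derivation to
$\fh$, we read off the triangulating coordinates from the Hamiltonians
of an abelian ideal. Apart from linear algebra, the argument needs only
Rentschler's normal form of a single locally nilpotent derivation.
\end{abstract}
\keywords{Affine plane, solvable Lie algebra, locally finite
derivation, Hamiltonian vector field, triangulation}
\maketitle
{\footnotesize \tableofcontents}

\section{Introduction}
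We fix an algebraically closed field $\kk$ of characteristic zero and
an irreducible affine variety $X$ over $\kk$. A set of derivations of
$\cO(X)$ is \emph{locally finite} if $\cO(X)$ is a union of
finite-dimensional subspaces stable under all members of the set. This
applies in particular to a single derivation and to a Lie subalgebra.
The union of an increasing sequence of locally finite Lie subalgebras
is called \emph{weakly locally finite}. A derivation is
\emph{semisimple} if its eigenvectors span $\cO(X)$, and \emph{locally
nilpotent} if each function is killed by one of its powers.

Arzhantsev and Zaidenberg asked the following.

\begin{que}[{\cite[Question~1]{AZ25}}]\label{que}
Suppose that finitely many locally finite Lie subalgebras of
$\Lie(\Aut(X))$ generate a solvable Lie algebra. Must this Lie algebra
be locally finite?
\end{que}

For the plane, Zaidenberg obtained a positive answer together with a
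normal form. Here $\Lie(\Aut(\bA^2))$ is the Lie algebra
$\Vect^{\mathrm c}(\bA^2)$ of derivations of $\kk[x,y]$ with constant
divergence, see \cite[Proposition~15.7.2]{FK18}. A subalgebra is
\emph{triangulable} if it is $\Ad$-conjugate under $\Aut(\bA^2)$ to a
subalgebra of
\[
\fj_2^+=\bigl(\kk x+\kk[y]\bigr)\p_x\oplus\bigl(\kk y+\kk\bigr)\p_y,
\qquad \p_x=\p/\p x,\quad \p_y=\p/\p y.
\]
In other words, it lies in $\fj_2^+$ for some choice of
\emph{coordinates}, that is, of a pair $(x,y)$ generating the algebra
$\cO(\bA^2)$. Our purpose is to give a simpler proof of his theorem.

\begin{thm}[{\cite[Theorem~1.2]{Zai26}}]\label{main}
Let $S\subset\Lie(\Aut(\bA^2))$ be a set of derivations, each of which
is locally finite, and assume that $\fh=\langle S\rangle_{\Lie}$ is
solvable. Then $\fh$ is triangulable and weakly locally finite. For
finite $S$, it is locally finite.
\end{thm}

We first describe the earlier work. Petravchuk and Sysak \cite{PS17}
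triangulated the Lie algebras of plane derivations all of whose
elements are locally nilpotent. The proof of Theorem~\ref{main} in
\cite{Zai26} enlarges $\fh$ to a maximal subalgebra of the same kind,
using a uniform bound on derived length. It then triangulates the ideal
generated by the locally nilpotent elements, and locates the semisimple
elements by Newton polygons and a case study of this ideal. When the
ideal is zero, it applies the linearization theorems for torus actions
of Gutwirth \cite{Gut62} and Bia\l{}ynicki-Birula \cite{Bia66}.

For arbitrary $X$, Chitayat, Daigle and Regeta \cite{CDR26} proved the
weak local finiteness of solvable Lie algebras all of whose elements
are locally finite. Question~\ref{que} was then settled in general by
Belabbas \cite[Theorem~D]{Bel26}; see also
\cite[Corollary~1.4]{PZ26}. This gives a second proof of the finiteness
assertions of Theorem~\ref{main}. Triangulability can be deduced from
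them as in \cite[Section~3.1]{Zai26}. That deduction integrates a
solvable Lie algebra to a Borel subgroup of the ind-group $\Aut(\bA^2)$
\cite[Theorem~3.4]{AZ25} and uses the conjugacy of such subgroups
\cite{BEE16,CKRvS26}.

The proof below uses no algebraic groups, linearization theorems,
maximal subalgebras or Newton polygons, and no prior answer to
Question~\ref{que}. Besides linear algebra (the Jordan decomposition of
a matrix, and Lie's theorem for $2\times2$ matrices), it rests on one
classical result, which is also used in \cite{Zai26}.

\begin{thm}[Rentschler \cite{Ren68}]\label{ren}
For every locally nilpotent derivation $D$ of $\cO(\bA^2)$ there are
coordinates $(x,y)$ and a polynomial $p\in\kk[y]$ with $D=p(y)\p_x$.
\end{thm}

The argument has two steps. In Section~\ref{sec:2} we find a locally
nilpotent $D\neq0$ such that $\fh+\kk D$ is a solvable Lie algebra.
This is possible even when $\fh$ consists of semisimple derivations, so
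no linearization theorem is needed. In Section~\ref{sec:3} we let
$\fh+\kk D$ act on the space of Hamiltonians of an abelian ideal. This
space turns out either to lie in $\kk[y]$ for a coordinate $y$, or to
be the space of affine functions. All generators are then triangulated
at once, whatever their number and type.

Several ingredients are borrowed. Lemmas~\ref{lem:top}
and~\ref{lem:jordan} are standard, and we reprove them for
completeness. Cases~1 and~2 in the proof of
Proposition~\ref{prop:adjoin} follow
\cite[Sections~2.2 and~3.8]{Zai26}, where the second is traced to
Flenner and Zaidenberg. Case~3 uses the familiar passage from a locally
nilpotent derivation to a homogeneous one, cf.\ \cite{Ren68,FZ05}. The
last term of the derived series and the exceptional affine case also
occur in \cite{Zai26}, and the Hamiltonian description of plane vector
fields is classical, see, e.g., \cite[Section~2]{Reg13}. Our
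contribution is the reduction of every case to
Proposition~\ref{prop:coord}, and the proof of that proposition by
means of Hamiltonians.

\section{A reduction for general affine varieties}\label{sec:2}
In this section we write $A=\cO(X)$.

\subsection{Leading components}
Let $A=\bigoplus_{\lambda\in\kk^r}A_\lambda$ be a grading. Being a
vector space over $\mathbb Q$, the group $\kk^r$ has a total order
compatible with addition, and we fix one. Since $A$ has a finite set of
homogeneous generators, each $\p\in\Der(A)$ is a finite sum of
derivations $\p_\gamma$ with
$\p_\gamma(A_\lambda)\subset A_{\lambda+\gamma}$. For $\p\ne0$, the
nonzero summand with the largest $\gamma$ is the \emph{leading
component} of $\p$.

\begin{lem}[{cf.\ \cite{Ren68}, \cite[Principle~II]{vdE92}}]
\label{lem:top}
Let $\p_\gamma$ be the leading component of $\p$. If $\p$ is locally
nilpotent, or if $\p$ is locally finite and $\gamma\neq0$, then
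$\p_\gamma$ is locally nilpotent.
\end{lem}

\begin{proof}
For $f\in A_\lambda$, the function $\p_\gamma^m(f)$ is the component of
$\p^m(f)$ of degree $\lambda+m\gamma$. In the first case $\p^m(f)=0$
for $m\gg0$. In the second, the $\p^m(f)$ span a finite-dimensional
space, in which only finitely many degrees occur, while the degrees
$\lambda+m\gamma$ are pairwise distinct. In both cases
$\p_\gamma^m(f)=0$ for $m\gg0$.
\end{proof}

\subsection{Jordan decomposition}
Let $\delta$ be a locally finite derivation. By the Leibniz rule, its
generalized eigenspaces form a grading
$A=\bigoplus_{\lambda\in\kk}A_\lambda$. Thus the operator $\ds$ that
multiplies $A_\lambda$ by $\lambda$ is a semisimple derivation, and
$\dn=\delta-\ds$ is a locally nilpotent derivation commuting with it.
The components of any $\p\in\Der(A)$ for this grading satisfy
\begin{equation}\label{eq:eigen}
[\ds,\p_\gamma]=\gamma\,\p_\gamma.
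\end{equation}

\begin{lem}[{cf.\ \cite[Lemma~1.7.1]{KZ24}}]\label{lem:jordan}
If a Lie subalgebra $\fh\subset\Der(A)$ contains $\delta$, then
$[\dn,\fh]\subset\fh$.
\end{lem}

\begin{proof}
For $\eta\in\Der(A)$ and $m\gg0$, the derivation
\[
\ad_{\dn}^m(\eta)=\sum_{i=0}^m(-1)^i\binom mi\dn^{m-i}\,\eta\,\dn^{i}
\]
vanishes on a finite set of generators of $A$. So $\ad_{\dn}$ is
locally nilpotent. Given $\p\in\fh$, the derivations
$\ad_{\dn}^m(\p_\gamma)$ therefore span a finite-dimensional space
$W\ni\p$. On $W$ the commuting operators $\ad_{\ds}$ and $\ad_{\dn}$
are diagonalizable, by \eqref{eq:eigen}, and nilpotent, respectively.
Hence $\ad_{\dn}|_W$ is the nilpotent part of $\ad_\delta|_W$, and so
is a polynomial in $\ad_\delta|_W$. This gives $[\dn,\p]\in\fh$.
\end{proof}

\subsection{Adjoining a locally nilpotent derivation}

\begin{prop}\label{prop:adjoin}
Assume that $A$ has a nonzero locally nilpotent derivation $D_0$. Let
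$\fh\subset\Der(A)$ be a solvable Lie subalgebra generated by a set $S$
of locally finite derivations. Then there is a nonzero locally
nilpotent derivation $D$ such that $\fg=\fh+\kk D$ is a solvable Lie
algebra.
\end{prop}

\begin{proof}
It is enough to arrange that $[\fg,\fg]\subset\fh$ or
$[\fg,\fg]\subset\kk D$.

\smallskip
\emph{Case 1: some $\delta\in S$ is not semisimple.} Take $D=\dn$. Then
$[\fg,\fg]\subset\fh$ by Lemma~\ref{lem:jordan}.

\smallskip
\emph{Case 2: two semisimple elements $\delta,\p\in S$ do not commute.}
Grade $A$ by the eigenspaces of $\delta$. By \eqref{eq:eigen}, $\p$ has
a nonzero component of nonzero degree. After reversing the order on
$\kk$ if necessary, the leading component $D$ of $\p$ has positive
degree. It is locally nilpotent by Lemma~\ref{lem:top}. The components
of $\p$ are eigenvectors of $\ad_\delta$ with distinct eigenvalues, and
$\fh$ is stable under $\ad_\delta$. So they all lie in $\fh$, and
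$\fg=\fh$.

\smallskip
\emph{Case 3: the elements of $S$ are semisimple and commute.} Then $S$
spans $\fh$. The joint eigenspaces of linearly independent
$\delta_1,\ldots,\delta_r\in S$ form a $\kk^r$-grading of $A$. The
degrees that occur span $\kk^r$, for otherwise a nontrivial linear
combination of the $\delta_i$ would vanish. Choose nonzero homogeneous
$f_1,\ldots,f_r$ with linearly independent degrees. The monomials in
the $f_i$ are nonzero and have distinct degrees, so the $f_i$ are
algebraically independent and $r\le\dim X$.

We may therefore take $\delta_1,\ldots,\delta_r$ to be a basis of
$\fh$. Let $D$ be the leading component of $D_0$ for the resulting
grading, of degree $(\gamma_1,\ldots,\gamma_r)$. It is locally
nilpotent by Lemma~\ref{lem:top}, and $[\delta_i,D]=\gamma_iD$. Thus
$[\fg,\fg]\subset\kk D$.
\end{proof}

\section{Triangulation on the affine plane}\label{sec:3}

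\subsection{Hamiltonian vector fields}

\begin{nota}\label{not:ham}
Let $\omega=dx\wedge dy$. The divergence of $\delta=a\p_x+b\p_y$ is
$\dv(\delta)=a_x+b_y$. In terms of the Lie derivative,
$L_\delta\omega=\dv(\delta)\omega$. For $f\in\kk[x,y]$ put
\[
H_f=f_y\p_x-f_x\p_y,\qquad\text{so that}\qquad \iota_{H_f}\omega=df.
\]
The linear map $f\mapsto H_f$ has kernel $\kk$. Its image is the space
$\Vect^0(\bA^2)$ of derivations with zero divergence, because closed
polynomial $1$-forms are exact.

A change of coordinates multiplies $\omega$ by a nonzero constant. It
therefore preserves the divergence and multiplies all the $H_f$ by one
nonzero constant.
\end{nota}

Applying $L_\delta$ to $df=\iota_{H_f}\omega$, we get
$d(\delta(f))=\iota_{[\delta,H_f]}\omega+\dv(\delta)\,\iota_{H_f}\omega$,
that is,
\begin{equation}\label{eq:ham}
H_{\delta(f)}=[\delta,H_f]+\dv(\delta)H_f.
\end{equation}
In particular, $\Vect^0(\bA^2)$ is an ideal of
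$\Vect^{\mathrm c}(\bA^2)$. By Theorem~\ref{ren}, this ideal contains
all locally nilpotent derivations.

\subsection{Solvable Lie subalgebras containing a locally nilpotent
derivation}

\begin{prop}\label{prop:coord}
Let $\fg\subset\Vect^{\mathrm c}(\bA^2)$ be a solvable Lie subalgebra
containing a nonzero locally nilpotent derivation $D$. Then there are
coordinates $(x,y)$ such that $\delta(y)\in\kk[y]$ for all
$\delta\in\fg$.
\end{prop}

\begin{proof}
The ideal $\fg\cap\Vect^0(\bA^2)$ of $\fg$ is solvable and contains
$D$. The last nonzero term $\fa$ of its derived series is an abelian
ideal of $\fg$. Consider the vector space
\[
V=\{f\in\kk[x,y]\mid H_f\in\fa\}\supsetneq\kk.
\]
We have
\begin{equation}\label{eq:V}
\delta(V)\subset V\quad\text{for }\delta\in\fg,
\qquad\qquad
H_f(g)\in\kk\quad\text{for }f,g\in V.
\end{equation}
Indeed, for $\delta\in\fg$ and $f\in V$ the right side of
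\eqref{eq:ham} lies in $\fa$, and for $f,g\in V$ the same identity
gives $H_{H_f(g)}=[H_f,H_g]=0$. Neither $V$ nor \eqref{eq:V} depends on
the coordinates, see Notation~\ref{not:ham}.

We claim that, in suitable coordinates, $V$ contains a nonconstant
$f\in\kk[y]$. Apply $D$ repeatedly to a nonconstant element of $V$, and
let $f\in V$ be the last nonconstant term of the resulting sequence. In
the coordinates of Theorem~\ref{ren} we have $p(y)f_x=D(f)\in\kk$ with
$p\ne0$. Hence $f_x$ is a constant $c$, and $f=cx+q(y)$. If $c=0$, the
claim holds. If $c\neq0$, then $(y,f)$ is a pair of coordinates, and
the claim holds once we rename this pair $(x,y)$.

Fix such coordinates and such an $f$. If $V\subset\kk[y]$, then every
$\delta\in\fg$ satisfies
\[
f'(y)\,\delta(y)=\delta(f)\in V\subset\kk[y].
\]
Since $f'\ne0$, we get $\delta(y)\in\kk[y]$, as required.

Otherwise choose $g\in V$ with $g_x\neq0$. By \eqref{eq:V}, the product
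$f'(y)g_x=H_f(g)$ is a nonzero constant, and so are both of its
factors. Thus $f\in\kk^*y+\kk$ and $g\in\kk^*x+\kk[y]$. Taking $(g,f)$
as new coordinates, we may assume that $x,y\in V$. For every $v\in V$,
the derivatives $v_x=H_y(v)$ and $v_y=-H_x(v)$ are then constant by
\eqref{eq:V}. Hence $V=\kk+\kk x+\kk y$. By Lie's theorem, $\fg$ has a
common eigenvector in the two-dimensional space $V/\kk$. After a linear
change of coordinates it is the class of $y$, and then
$\delta(y)\in\kk y+\kk$ for all $\delta\in\fg$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
For $d\ge2$, give $x$ weight $d$ and $y$ weight $1$. Let $F_{d,m}$ be
the finite-dimensional space of polynomials of weighted degree at most
$m$. The derivations that preserve $F_{d,m}$ for all $m$ form a locally
finite Lie algebra, namely
\[
\fj^+_{2,\le d}=F_{d,d}\,\p_x\oplus F_{d,1}\,\p_y
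=\bigl(\kk x+\kk+\kk y+\cdots+\kk y^d\bigr)\p_x
\oplus\bigl(\kk y+\kk\bigr)\p_y.
\]
These Lie algebras increase with $d$, and their union is $\fj_2^+$. It
therefore suffices to find coordinates in which $S\subset\fj_2^+$.
Indeed, $\fh$ is then contained in $\fj_2^+$ and is the increasing
union of the locally finite subalgebras $\fh\cap\fj^+_{2,\le d}$. If
$S$ is finite, then $\fh$ lies in a single $\fj^+_{2,\le d}$.

By Proposition~\ref{prop:adjoin} with $D_0=\p_x$, there is a locally
nilpotent $D\neq0$ such that $\fg=\fh+\kk D$ is a solvable Lie algebra.
Since $\dv(D)=0$, we have $\fg\subset\Vect^{\mathrm c}(\bA^2)$. In the
coordinates given by Proposition~\ref{prop:coord}, each $\delta\in S$
has the form
\[
\delta=a(x,y)\p_x+b(y)\p_y.
\]
If $b$ had degree $e\ge2$, then $\delta^m(y)$ would have degree
$1+m(e-1)$ for all $m$, contradicting the local finiteness of $\delta$.
So $\deg b\le1$. Then $a_x=\dv(\delta)-b'$ is constant, whence
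$a\in\kk x+\kk[y]$ and $\delta\in\fj_2^+$.
\end{proof}

\begin{rems}
1. The Lie algebra in Proposition~\ref{prop:coord} need not be
triangulable. The derivation $\eta=y^2\p_y-2xy\p_x$ has zero
divergence, and $[\eta,y^m\p_x]=(m+2)y^{m+1}\p_x$. So
$\kk\eta+\kk[y]\p_x$ satisfies the hypotheses of the proposition. It is
not triangulable, because $\eta$ is not locally finite.

2. The linearization of toral subalgebras, which is an input in
\cite{Zai26}, now becomes a consequence. Let
$\ft\subset\Vect^{\mathrm c}(\bA^2)$ be spanned by finitely many
commuting semisimple derivations. By Theorem~\ref{main} we may assume
that $\ft\subset\fj^+_{2,\le d}$. Then $\ft$ is diagonalizable on
$F_{d,d}$ and on $F_{d,1}$, so it has common eigenvectors of the form
$u=x+q(y)$ and $v=y+c$. These are coordinates, and
$\ft\subset\kk u\p_u\oplus\kk v\p_v$.
\end{rems}

\end{document}
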